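\documentclass[10pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\Vh}{\widehat{V}}

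\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{On the integral parametrization of polylogarithmic Eisenstein classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift Shah's adelic parametrization of Eisenstein classes on Siegel modular varieties to integral \'etale cohomology, torsion included. The lift exists at every neat level and for pro-$p$ coefficients, is equivariant for all of $\mathrm{GSp}_{2n}(\Ab_f)$, and involves no auxiliary integer. For odd $p$, positive weight and level prime to $p$, we determine exactly which Eisenstein classes are integral and find all relations among them. This is an analogue of the Kubert--Lang theorem in every genus, and it shows that integral Eisenstein classes satisfy Galois descent.
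\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two facts about Siegel units are basic to the arithmetic of modular curves. The first is that they satisfy distribution relations. These drive Kato's Euler system \cite{Kato}, and in Colmez's adelic form \cite{Colmez} they enter later constructions such as \cite{LSZ}. The second is the theorem of Kubert and Lang \cite{KL}: once constants are discarded and $2$ is inverted, the Siegel units generate all modular units, subject only to the distribution and parity relations.

In genus $n$, the role of the Siegel units is played by the Eisenstein classes of degree $2n-1$ that come from the polylogarithm. Kings \cite{Kings} constructed integral versions of them and interpolated these in Iwasawa cohomology. Shah \cite{Shah} then proved adelic distribution relations for their \emph{images in $\QQ_p$-cohomology}. In that theorem the level and the Schwartz function are unramified at $p$ and at the primes dividing an auxiliary integer $c$, and no Hecke operators act at those primes. The last remark of \cite{Shah} points out that the integral classes themselves are not covered. It records an argument of Loeffler for $n=1$, which rests on Galois descent for units.

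We remove these restrictions in every genus. We then determine the exact lattice of integral Eisenstein classes at levels prime to $p$.

\subsection{Main results}\label{results}
Let $V=\ZZ^{2n}$, with basis $e_1,\dots,e_{2n}$ and standard symplectic form $\psi$, so that $\psi(e_i,e_{n+i})=1$. Put $\Gb=\mathrm{GSp}(V,\psi)$ and $V_R=V\otimes R$. Fix a prime $p$, and write $\Vh$, $V_f$, $V^p$, $V_p$ for $V_R$ with $R=\widehat\ZZ$, $\Ab_f$, $\Ab_f^p$, $\QQ_p$. For a neat compact open $K\subset\Gb(\Ab_f)$, let $\Sh(K)$ be the Siegel modular variety over $\QQ$. The principal congruence subgroup of level $N$ is $K_N$. Cohomology of schemes is continuous \'etale cohomology \cite{Jannsen}.

A \emph{coefficient module} for $K$ is a countable inverse limit $M=\varprojlim M_r$ of finite $\ZZ_p$-modules on which $K$ acts continuously through its image in $\Gb(\QQ_p)$. It defines a sheaf $\sM$ on $\Sh(K)$. If $K$ stabilizes $V_{\ZZ_p}$, then $V_{\ZZ_p}$, its divided powers, and its Iwasawa algebra $\ZZ_p[[V_{\ZZ_p}]]$ give the sheaves $\sH$, $\Gamma_k(\sH)$ and $\Lambda(\sH)$ of \cite{Kings}.

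Let $\cS$ be the module of locally constant, compactly supported functions $V^p\to\ZZ_p$. We normalize the Haar integral $\int\colon\cS\to\ZZ_p$ so that the standard lattice has volume one. We call a function $\Phi\colon V_f\to M$ \emph{admissible} if it lies in $\cS\otimes_{\ZZ_p}C_c(V_p,M)$ and
\[
\Phi(0)=0,\qquad \int_{V^p}\Phi(x^p,x_p)\,dx^p=0\quad\text{for all }x_p\in V_p .
\]
Here $C_c$ denotes continuous functions of compact support. The admissible functions form a $K$-module $\mathcal T(M)$, with $(\kappa\Phi)(x)=\kappa\,\Phi(\kappa^{-1}x)$.

\begin{theoremx}\label{A}
For every $n\ge1$, prime $p$, neat $K\subset\Gb(\Ab_f)$ and coefficient module $M$, there is a $\ZZ_p$-linear map
\[
\Eis_K\colon\mathcal T(M)^K\longrightarrow\HH^{2n-1}\big(\Sh(K),\sM(n)\big).
\]
These maps are natural in $M$ and have the following properties.
\begin{enumerate}[(i)]
\item If $K'\subset K$, $\Phi\in\mathcal T(M)^K$ and $\Phi'\in\mathcal T(M)^{K'}$, then
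\[
\pr^*\Eis_K(\Phi)=\Eis_{K'}(\Phi),\qquad \pr_*\Eis_{K'}(\Phi')=\Eis_K\Big(\sum\nolimits_{\kappa\in K/K'}\kappa\Phi'\Big).
\]
\item For $g\in\Gb(\Ab_f)$ we have $[g]^*\Eis_K(\Phi)=\Eis_{gKg^{-1}}(\Phi(g^{-1}\,\cdot))$, where $gKg^{-1}$ acts on $M$ by transport of structure.
\item For $a\in\QQ^\times$ we have $\Eis_K(\Phi(a\,\cdot))=\Eis_K(\Phi)$.
\item Let $v\in\Vh\setminus N\Vh$, let $K\subset\Gb(\widehat\ZZ)$ fix $v$ modulo $N$, and let $t_{v,N}$ be the corresponding $N$-torsion section. If $c>1$ is prime to $pN$, then Kings' Eisenstein--Iwasawa class is
\[
{}_c\mathcal{EI}_N(t_{v,N})=\Eis_K\Big(\big(c^{2n}\ch(v+N\Vh)-\ch(v+c^{-1}N\Vh)\big)\cdot[x_p]\Big),
\]
where $[x_p]\in\ZZ_p[[V_{\ZZ_p}]]$ is the Dirac measure at $x_p$.
\end{enumerate}
\end{theoremx}

In particular, Shah's parametrization lifts to $\Lambda(\sH)$, and hence to $\Gamma_k(\sH)$ for all $k\ge0$ at once (Corollary \ref{shahlift}).

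Now suppose that $p$ is odd. Fix $k\ge0$ and put $j=k+2n$. Let $\cS_k=\cS$ if $k\ge1$, and let $\cS_0=\{\phi\in\cS:\phi(0)=0\}$. We say that a neat $K$ is \emph{prime to $p$} if $K=K^p\Gb(\ZZ_p)$. For such $K$ and for $\phi\in\cS_k^K$ with $\int\phi=0$, put
\[
\Eis^k_K(\phi)=\Eis_K\big(\phi\otimes x_p^{[k]}\ch(V_{\ZZ_p})\big)\in\HH^{2n-1}\big(\Sh(K),\Gamma_k(\sH)(n)\big).
\]
By (iii), this class is invariant under the action $(a\star\phi)(x)=a^k\phi(ax)$ of $a\in\ZZ_{(p)}^\times$. As $\int a\star\phi=a^j\int\phi$, there is a unique $\star$-invariant extension to $\cS_k^K$ with values in rational cohomology, namely
\[
\Eis^k_{\QQ_p}(\phi)=(a^j-1)^{-1}\Eis_K^k(a^j\phi-a\star\phi)\qquad(a\ne\pm1).
\]
The \emph{universal distribution of weight $k$} is
\[
\cU_k=\cS_k\big/\big\langle a\star\phi-\phi:\ a\in\ZZ_{(p)}^\times,\ \phi\in\cS\big\rangle .
\]
Let $w$ be the $p$-part of the denominator of $\zeta(1-j)$. Thus $w=p^{1+v_p(j)}$ if $p-1$ divides $j$, and $w=1$ otherwise. The numbers $a^j-1$ generate $w\ZZ_p$, so the integral induces a map $\cU_k\to\ZZ/w$. We denote its kernel by $\cU_k^\circ$. As in \cite{Shah}, $\mathcal E^k(K)$ is the image of $\HH^{2n-1}(\Sh(K),\Gamma_k(\sH)(n))$ in rational cohomology.

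\begin{theoremx}\label{B}
Let $p$ be odd and $k\ge1$. For $K$ prime to $p$ there are maps
\[
(\cU_k^\circ)^K\longrightarrow\HH^{2n-1}\big(\Sh(K),\Gamma_k(\sH)(n)\big)
\]
which commute with pullbacks, traces and $\Gb(\Ab_f^p)$, and which send the class of any $\phi\in\cS^K$ with $\int\phi=0$ to $\Eis^k_K(\phi)$. They induce isomorphisms
\[
(\cU_k^\circ)^K\xrightarrow{\ \sim\ }\mathcal E^k(K)\cap\QQ_p\cdot\Eis^k_{\QQ_p}(\cS^K).
\]
\end{theoremx}

So the distribution relations are the only relations, and every integral class in the Eisenstein span is accounted for. Moreover, an Eisenstein class of level $K$ which becomes integral at a deeper level prime to $p$ is already integral at level $K$. At principal level the answer is explicit, and in Betti cohomology it includes weight zero. Write $\xi_{v,N}\in\cS$ for the prime-to-$p$ factor of $\ch(v+N\Vh)$.

\begin{corollaryx}\label{C}
Let $N\ge3$, $p\nmid2N$ and $k\ge0$. For $v\in V/NV$, with $v\ne0$ if $k=0$, let $\epsilon_v$ be the Betti realization of $\Eis^k_{\QQ_p}(\xi_{v,N})$. A $\QQ_p$-linear combination of the $\epsilon_v$ comes from $\HH^{2n-1}(\Sh(K_N)(\CC),\Gamma_k(\sH)(n))$ if and only if it can be written as
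\[
\sum\nolimits_vm_v\epsilon_v\qquad\text{with }m_v\in\ZZ_p\text{ and }\sum\nolimits_vm_v\equiv0\pmod w .
\]
\end{corollaryx}

We do not determine the exact lattice when $p=2$ or when $p$ divides the level. See Remark \ref{limits}, which also discusses weight zero.

Kings fixes the residue of the polylogarithm and varies the torsion section. For Theorem \ref{A} we instead take $\Phi$ as the residue and always pull back along the zero section. A class with this residue is singled out by the vanishing of a trace, and all the relations follow from its uniqueness. Theorem \ref{B} has two further ingredients. A derived form of the construction handles invariant elements of $\cU^\circ_k$ without assuming that they have invariant representatives. To show that no further division by $p$ is possible, we restrict to a parabolic subgroup with Levi factor $\mathrm{GL}_2\times\mathrm{GSp}_{2n-4}$ and integrate over a nilmanifold. This produces Siegel units of level divisible by $p$, to which the method of Kubert and Lang applies.

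\subsection{Earlier work}
Characterizing a class by its residue and its traces goes back to Kato \cite[\S1]{Kato}, and in higher dimension to Faltings \cite{Faltings} and Kings--R\"ossler \cite{KR}. Cauchi \cite{Cauchi} used this idea to build norm-compatible $\Lambda$-adic classes on Siegel varieties. For elliptic curves, evaluating a theta function at the origin is classical; see \cite{Xu} for a recent motivic treatment. For $n=1$, integral classes attached to Schwartz functions ramified at $p$ appear in \cite{LSZ}. Topological Eisenstein classes were constructed integrally in \cite{BKL} and adelically in \cite{GS}.

Lemma \cite{Lemma} proved that some Eisenstein classes in higher genus are non-zero. Our Proposition \ref{fubini} is a finite-coefficient relative of the degeneration formulas for polylogarithms, as in \cite{KingsDeg}. The analogue of Corollary \ref{C} for $\SL_2(\ZZ)$ is Harder's denominator theorem; see \cite{BS}. For $k=0$, the number $w$ is also the $p$-part of the order of the top Hodge class on the moduli stack \cite{BZ}.

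\section{Polylogarithms with finite coefficients}\label{poly}

This section attaches cohomology classes to torsion cycles on an abelian scheme and compares them with the classes of Kings. Let $S$ be of finite type over $\ZZ[1/p]$, and let $\pi\colon A\to S$ be an abelian scheme of relative dimension $d\ge1$ with zero section $e$. Put $\Lambda_r=\ZZ/p^r$, and let $\sM$ be a finite locally constant sheaf of $\Lambda_r$-modules on $S$. The integers $c$, $N$ and the degrees of all isogenies are assumed invertible on $S$.

\subsection{Classes of trace zero}
Let $D\subset A$ be a closed subscheme that is finite \'etale over $S$. Relative purity \cite[XVI, \S3]{SGA4} gives a long exact sequence
\begin{equation}\label{gysin}
\cdots\to\HH^i(A,\sM(d))\to\HH^i(A\setminus D,\sM(d))\xrightarrow{\res}\HH^{i+1-2d}(D,\sM)\to\HH^{i+1}(A,\sM(d))\to\cdots.
\end{equation}
It also shows that a class of degree $2d-1$ extends uniquely across any open and closed part of $D$ on which its residue vanishes. We use such extensions without comment.

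\begin{lemma}\label{tracezero}
Suppose that $c$ is prime to $p$ and that $D$ is stable under translation by $A[c]$. In every degree, $\res$ maps the kernel of $[c]_*$ isomorphically onto the kernel of $[c]_*$.
\end{lemma}

\begin{proof}
The trace $[c]_*$ maps \eqref{gysin} to the sequence for $[c]D$, and $c^{-2d}[c]^*$ is a section of this map. Hence the kernels form an exact sequence. The map $[c]^*$ acts on $R^i\pi_*\pi^*\sM$ by the unit $c^i$, so it is bijective on $\HH^*(A,\sM(d))$. Therefore $[c]_*$ has no kernel there.
\end{proof}

\begin{definition}
A \emph{cycle} is a section $\alpha$ of $\sM$ over some $A[N]$, identified with its extensions by zero. It is \emph{balanced} if $[c]_*\alpha=0$ for some $c$ prime to $p$. In that case $\theta(\alpha)$ denotes the unique class of degree $2d-1$, on the complement of some $A[N]$, which has residue $\alpha$ and is killed by $[c]_*$ for some $c$ prime to $p$. If also $e^*\alpha=0$, we put
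\[
E(\alpha)=e^*\theta(\alpha)\in\HH^{2d-1}(S,\sM(d)).
\]
\end{definition}

Existence and uniqueness follow from Lemma \ref{tracezero}, since $c$ may be replaced by any multiple prime to $p$.

\subsection{Distribution relations}

\begin{proposition}\label{relations}
The map $\alpha\mapsto\theta(\alpha)$ is additive. It commutes with morphisms of coefficient sheaves, base change, traces along finite \'etale base change, translation by torsion sections, and pushforward and pullback along isogenies.
\end{proposition}

\begin{proof}
Each operation commutes with residues, so it suffices to check that it preserves the property of being killed by some $[c]_*$. For translations we have $[c]_*\tau_t^*=\tau_{ct}^*[c]_*$. The other operations commute with $[c]_*$, apart from pullback along an isogeny $f$.

We may assume that $\deg f$ is either a power of $p$ or prime to $p$. In the first case the square formed by $f$ and $[c]$ is cartesian, so $[c]_*f^*=f^*[c]_*$. In the second, write $[b]=f'\circ f$ with $b$ prime to $p$. Then $[bc]_*f^*=f'_*[c]_*f_*f^*=(\deg f)\,f'_*[c]_*$.
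\end{proof}

\subsection{Comparison with Kings' classes}\label{kings}
We recall the definitions from \cite{Kings}; see also \cite[\S2.6]{Shah}. On a scheme of finite type over $\ZZ[1/p]$, constructible $\Lambda_r$-sheaves have finite cohomology groups \cite[II, \S7]{Milne}. Continuous cohomology is therefore the inverse limit of the groups with finite coefficients.

Let $c>1$ be prime to $p$, and let $\alpha_c=c^{2d}\ch(e)-\ch(A[c])$. The integral polylogarithm is the unique sequence of classes in $\HH^{2d-1}(A\setminus A[cp^r],\Lambda_r(d))$ which have residue $\alpha_c$ and are compatible under $[p]_*$ and reduction. Let $t$ be a nowhere zero $N$-torsion section with $(N,c)=1$, and let $Y=[p^r]^{-1}(t)$. The $r$-th component of ${}_c\mathcal{EI}_N(t)$ is obtained by restricting the $r$-th class to $Y$ and pushing forward along $[N]\colon Y\to A[p^r]$. It has coefficients in the sheaf of group rings $\Lambda_r[A[p^r]]$.

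\begin{proposition}\label{compare}
The $r$-th component of ${}_c\mathcal{EI}_N(t)$ is $E(\beta)$, where $\beta(z)=\sum_{p^ry=t}\alpha_c(z-y)\,[Ny]$.
\end{proposition}

\begin{proof}
The cycle $\alpha_c$ is balanced and is fixed by $[p]_*$ and $[-1]^*$. By Proposition \ref{relations}, the classes $\theta(\alpha_c\bmod p^r)$ are even and form the polylogarithm. Let $y$ be the tautological section of $A$ over $Y$. The component in question is the trace from $Y$ to $S$ of $y^*\theta(\alpha_c)\cdot[Ny]$. By evenness and translation, $y^*\theta(\alpha_c)=E(\alpha_c(\cdot-y))$. Since $E$ commutes with the trace, the result follows.
\end{proof}

\section{Siegel modular varieties}

We now apply \S\ref{poly} to the universal abelian scheme.

\subsection{Moduli interpretation}
The variety $\Sh(K)$ classifies polarized abelian schemes up to isogeny with level structure \cite[\S4]{Deligne}. Thus each $K$-stable lattice $L\subset V_f$ determines an abelian scheme $\cA_{K,L}\to\Sh(K)$, whose torsion is the sheaf attached to $V_f/L$. These schemes have two standard properties.
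\begin{enumerate}[(M1)]
\item If $a\in\QQ^\times$ and $aL'\subset L$, there is an isogeny $\cA_{K,L'}\to\cA_{K,L}$ which induces $a\colon V_f/L'\to V_f/L$.
\item If $g^{-1}K'g\subset K$, then $[g]^*\cA_{K,L}=\cA_{K',gL}$. The torsion is identified by $g\colon V_f/L\to V_f/gL$.
\end{enumerate}
We can spread $\cA_{K,L}$ out over a smooth scheme $S$ of finite type over $\ZZ[1/p]$, which we call a \emph{model}. We freely invert finitely many primes on $S$. Since $\Gb(\QQ_p)$ acts faithfully on $V_p$, the sheaves $\sM_r$ extend to $S$. So does $\cA_{K,L'}$, if $L'$ and $L$ differ only at inverted primes.

\subsection{Parametrization}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\Phi\in\mathcal T(M)^K$. Choose a $K$-stable lattice $L=L^p\times L_p$ such that $\Phi$ is $L^p$-periodic. Choose $c$ prime to $p$ such that $\Phi$ is supported on $c^{-1}L^p\times V_p$, and a model $S$ on which $c$ is invertible.

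The image $\Phi_r\colon V_f\to M_r$ of $\Phi$ is $p^sL$-periodic for some $s$. Being $K$-equivariant, it is a cycle on $\cA_{K,p^sL}$. Its sum over a coset of the $c$-torsion is either zero or a multiple of an integral over $V^p$. So $\Phi_r$ is balanced, and it vanishes on the zero section. By (M1) and Proposition \ref{relations}, the classes $E(\Phi_r)$ are independent of $s$ and compatible in $r$. They define an element of $\HH^{2n-1}(S,\sM(n))$, and $\Eis_K(\Phi)$ is its restriction to $\Sh(K)$. Two choices of $L$ and $S$ give the same class, as one sees by intersecting the lattices and inverting finitely many primes.

Naturality in $M$ and property (i) follow from Proposition \ref{relations}. The same proposition gives (ii) when combined with (M2), and (iii) when combined with (M1).

For (iv), note that Kings' classes commute with base change. We apply Proposition \ref{compare} on a model of $\cA_{K,\Vh}$, with $t=v/N$. In the variable $x=p^rNz$, the cycle $\beta$ becomes
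\[
\sum_{x_0\in(v+N\Vh)/p^rN\Vh}\big(c^{2n}\ch(x_0+p^rN\Vh)-\ch(x_0+c^{-1}p^rN\Vh)\big)\,[x_0\bmod p^r].
\]
This is the image in $\Lambda_r[V/p^rV]$ of the function in (iv). By (M1), the change of variable does not affect $E$.
\end{proof}

In the next statement $\cS^{cp}$, $G=\Gb(\Ab_f^{cp})\times\Gb(\ZZ_{cp})$ and $\Upsilon$ are the Schwartz space, the group and the set of levels used in \cite{Shah}.

\begin{corollary}\label{shahlift}
There is a unique family of $\ZZ_p$-linear maps $\cS^{cp}(K)\to\HH^{2n-1}(\Sh(K),\Lambda(\sH)(n))$, for $K\in\Upsilon$, with the following two properties. It commutes with pullbacks, traces and $G$. It sends $\ch(v+N\Vh)$ to ${}_c\mathcal{EI}_N(t_{v,N})$ whenever $(N,cp)=1$ and $K\subset\Gb(\widehat\ZZ)$ fixes the non-zero class $v\in V/NV$.

Its $k$-th moment lifts Shah's map $\varphi^k$ to $\HH^{2n-1}(\Sh(K),\Gamma_k(\sH)(n))$.
\end{corollary}

\begin{proof}
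Given $\phi\in\cS^{cp}(K)$, replace its factor $\ch(V_{\ZZ_c})$ by $c^{2n}\ch(V_{\ZZ_c})-\ch(c^{-1}V_{\ZZ_c})$, multiply by $[x_p]$, and apply $\Eis_K$. Theorem \ref{A} gives both properties. For uniqueness we may assume $K\subset\Gb(\widehat\ZZ)$. Then $\cS^{cp}(K)$ is spanned by central translates of the functions $\ch(Kv+N\Vh)$, and each of these is a trace from the stabilizer of $v$ modulo $N$.

The $k$-th moment of ${}_c\mathcal{EI}_N(t)$ is rationally $N^k\,{}_c\Eis^k_{\QQ_p}(t)$, by Kings' interpolation theorem \cite{Kings}. The last assertion now follows from the uniqueness in Shah's theorem.
\end{proof}

\section{Galois descent}

From now on $p$ is odd. This section describes $\cU_k$ and constructs the maps of Theorem \ref{B}.

\subsection{Universal distributions}
Let $W$ be a free $\ZZ$-module of finite positive rank, $F$ a commutative $\ZZ_p$-algebra, and $\Sigma$ a finite set of primes. Write $\cS_\Sigma(W,F)$ for the $F$-valued Schwartz functions on $\prod_{\ell\in\Sigma}W_{\QQ_\ell}$. When $\Sigma$ is enlarged, we multiply by the functions $\ch(W_{\ZZ_\ell})$ at the new primes.

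Let $Z_\Sigma\subset\QQ_{>0}$ be generated by $\Sigma$. Fix $i\in\ZZ$, with $i=0$ if $p\in\Sigma$. Let $a\in Z_\Sigma$ act by $\phi\mapsto a^i\phi(a\,\cdot)$, and denote the coinvariants by $U_{\Sigma,i}(W,F)$. Finally put
\[
X_\ell=W_{\ZZ_\ell}\setminus\ell W_{\ZZ_\ell},\qquad Q_\ell=C^\infty(X_\ell,F)/F,\qquad Q_I=\bigotimes\nolimits_{\ell\in I}Q_\ell\quad(I\subset\Sigma).
\]
The $Q_I$ are free $F$-modules. The next lemma is a form of Kubert's freeness theorem \cite{Kubert} and of Anderson's resolution \cite{Ouyang}.

\begin{lemma}\label{free}
The module $\cS_\Sigma(W,F)$ is free over $F[Z_\Sigma]$, and $U_{\Sigma,i}(W,F)$ has a finite increasing filtration whose $t$-th graded piece is $\bigoplus_{|I|=t}Q_I$. For $\Sigma\subset\Sigma'$, the map $U_{\Sigma,i}\to U_{\Sigma',i}$ is injective with free cokernel.
\end{lemma}

\begin{proof}
The functions $\ch(\ell^mW_{\ZZ_\ell})$, $m\in\ZZ$, are a basis of the radial Schwartz functions on $W_{\QQ_\ell}$. The quotient of the Schwartz space by the radial functions is $\bigoplus_mC^\infty(\ell^mX_\ell,F)/F$. Let the $t$-th step of a filtration on $\cS_\Sigma(W,F)$ be spanned by the pure tensors with at most $t$ non-radial factors. Its $t$-th graded piece is
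\[
\bigoplus\nolimits_{|I|=t}\ \bigoplus\nolimits_{a\in Z_\Sigma}a\cdot\Big(Q_I\otimes\bigotimes\nolimits_{\ell\in\Sigma\setminus I}\ch(W_{\ZZ_\ell})\Big),
\]
which is free over $F[Z_\Sigma]$. This proves the first sentence. On graded pieces, $U_{\Sigma,i}\to U_{\Sigma',i}$ is the inclusion of the summands with $I\subset\Sigma$.
\end{proof}

Since $p$ is odd, $\cU_k$ is a direct summand of $\varinjlim_{p\notin\Sigma}U_{\Sigma,k}(V,\ZZ_p)$. It is cut out by $(-1)\star u=u$, together with $u(0)=0$ if $k=0$. In particular $\cU_k$ is a free $\ZZ_p$-module.

\begin{lemma}\label{principal}
If $p\nmid N$, then $\cU_k^{K_N}$ is spanned by the $\xi_{v,N}$ with $v\in V/NV$, where $v\neq0$ if $k=0$.
\end{lemma}

\begin{proof}
Let $\Sigma$ contain the primes dividing $N$. The orbits of $K_N$ on $X_\ell$ are the congruence classes modulo $N$ \cite[\S4.1]{Shah}. Every invariant of $Q_\ell$ lifts to an invariant function, because a finite group has no non-zero homomorphism to $\ZZ_p$. So every $K_N$-invariant element of a graded piece lifts to a combination of the $\xi_{v,N}$, and we conclude by induction on the filtration. If $k=0$, the coefficient of $\xi_{0,N}$ is $u(0)=0$.
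\end{proof}

Put $\lambda_i=\psi(e_i,\cdot)$. For a surjection $\lambda\colon V\to\ZZ^b$, write $\lambda_*$ for integration of Schwartz functions along the fibres, where the standard lattice of $\ker\lambda$ has volume one.

\begin{lemma}\label{detect}
Let $p\notin\Sigma$, $\phi\in\cS_\Sigma(V,\FF_p)$ and $\lambda=(\lambda_1,\lambda_2)$. Suppose that, for every $g\in\prod_{\ell\in\Sigma}\Sp_{2n}(\ZZ_\ell)$, the function
\[
\lambda_*(g\phi)\otimes y_1^{\,j-2}\ch(\ZZ_p^2)
\]
vanishes in $U_{\Sigma\cup\{p\},0}(\ZZ^2,\FF_p)$. Then $\phi$ vanishes in $U_{\Sigma,k}(V,\FF_p)$.
\end{lemma}

\begin{proof}
Tensoring with $y_1^{j-2}\ch(\ZZ_p^2)$ induces a map $U_{\Sigma,j-2}(\ZZ^2,\FF_p)\to U_{\Sigma\cup\{p\},0}(\ZZ^2,\FF_p)$. If $j=2$, it is injective by Lemma \ref{free}. If $j>2$, the function $y_1^{j-2}\bmod p$ is supported on $X_p$ and is not constant there. The map then raises the filtration by one and is injective on graded pieces. In either case, each $\lambda_*(g\phi)$ vanishes in $U_{\Sigma,j-2}(\ZZ^2,\FF_p)$.

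Extend scalars to $\overline\FF_p$ and take Fourier transforms, using $\psi$ on $V$. The two spaces of coinvariants become $U_{\Sigma,-j}(V,\overline\FF_p)$ and $U_{\Sigma,-j}(W,\overline\FF_p)$, where $W=\langle e_1,e_2\rangle$. The map $\lambda_*$ becomes restriction to $W$. Restriction to $gW$ preserves the filtrations, and a tensor product of jointly injective families of linear maps is jointly injective. It therefore suffices to show that a function on the primitive vectors of $V_{\ZZ_\ell}$ is constant, if it is constant on those of each $gW_{\ZZ_\ell}$.

This is clear for $n=1$. For $n\ge2$, the $gW_{\ZZ_\ell}$ are all the isotropic direct summands of rank two. Given primitive $x$ and $x'$, the module $\{x,x'\}^\perp$ is a direct summand of rank at least two. Its reduction has at least three lines, so it contains a vector $y$ independent modulo $\ell$ of $x$ and also of $x'$. The function takes the same value at $x$, $y$ and $x'$.
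\end{proof}

\subsection{Lifting invariant distributions}

\begin{proposition}\label{descent}
Let $k\ge1$. For $K$ prime to $p$ there are linear maps
\[
\widetilde\Eis{}^k_K\colon(\cU_k^\circ)^K\to\HH^{2n-1}\big(\Sh(K),\Gamma_k(\sH)(n)\big)
\]
which commute with pullbacks, traces and $\Gb(\Ab_f^p)$. They agree with $\Eis^k_K$ on invariant functions of integral zero, and rationally they agree with $\Eis^k_{\QQ_p}$.
\end{proposition}

\begin{proof}
Choose a finite set $\Sigma\not\ni p$ which contains a prime $c$ generating $\ZZ_p^\times$ topologically, and outside which $K$ stabilizes the standard lattice. Then $(c^j-1)\ZZ_p=w\ZZ_p$. Abbreviate $Z=Z_\Sigma$, $\cS_\Sigma=\cS_\Sigma(V,\ZZ_p)$ and $U=U_{\Sigma,k}(V,\ZZ_p)$. By Lemma \ref{free}, a given element of $\cU_k^K$ lies in $U^K$ once $\Sigma$ is large.

Let $L$ be a $K$-stable lattice that is standard outside $\Sigma$, and let $S$ be a model on which $\Sigma$ is inverted. The discrete $K$-modules $\cS_\Sigma$ and $U$ define sheaves on $S$. For $s\ge0$ put
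\[
B_s=\varprojlim\nolimits_{N\in Z\cap\ZZ}\cA_{K,Np^sL},
\]
with structure map $\pi_s$. The group $Z$ acts on $B_s$ by automorphisms, and $f_s\colon B_s\to B_0$ is a torsor under $L_p/p^sL_p$. We let $a\in Z$ act on cohomology by $a^k[a]^*$, and work in the derived category of \'etale sheaves of $\ZZ_p[Z]$-modules on $S$.

Put $\cL_s=f_{s*}\Lambda_s(n)$. Then $F_s=e^*\cL_s$ is the sheaf of functions $L_p/p^sL_p\to\Lambda_s(n)$. Let $M_s=\Gamma_k(\sH)(n)/p^s$, with trivial $Z$-action. The moment map
\[
\mu\colon F_s\to M_s,\qquad\mu(h)=\sum\nolimits_yh(y)\,(-y)^{[k]},
\]
is $Z$-equivariant. Define $\cR_s=R\pi_{0*}\cL_s$ and $\cC_s=R\pi_{0*}[\cL_s\xrightarrow{\mu}e_*M_s]$, with $\cL_s$ in degree zero. Trace and reduction make the triangles
\begin{equation}\label{triangle}
M_s[-1]\to\cC_s\to\cR_s\to M_s
\end{equation}
into an inverse system. Since $[p]_*$ acts by $p^{2n-i}$ on the $i$-th cohomology of a fibre, the system $\mathcal H^i(\cR_s)$ is pro-zero for $i\ne2n$. The sheaf $\mathcal H^{2n}(\cR_s)$ is $\Lambda_s$, and $a\in Z$ acts on it by $a^j$.

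\medskip\noindent\textit{Step 1. The Gysin map.}
The preimages in $B_s$ of $\cA_{K,p^sL}[N]$, for $N\in Z\cap\ZZ$, form a $Z$-stable family of supports. By purity and passage to the limit, $R\pi_{s*}\Lambda_s(n)$ with these supports is $(\cS_\Sigma/p^s)[-2n]$, with $Z$ acting by $\star$.

These supports do not meet $Y_s=\ker(f_s)\setminus e$. So the complex with supports maps to the relative cohomology of $(B_s,Y_s)$ over $S$. Since $k\ge1$, the map $\mu$ factors through restriction to $Y_s$, and the relative cohomology maps to $\cC_s$. We obtain morphisms
\[
\gamma_s\colon\cS_\Sigma\to\cC_s[2n]
\]
that are compatible in $s$. The induced map $\cS_\Sigma\to\mathcal H^{2n}(\cR_s)=\Lambda_s$ is a fixed unit times $\int$.

Suppose that $\phi\in\cS_\Sigma^K$ has integral zero, and let $\alpha=\phi\otimes\ch(p^sL_p)$. The class with supports defined by $\phi$ is the coboundary of $\theta(\alpha)$. By naturality of coboundaries, $\gamma_s(\phi)$ is the image of $\mu(\theta(\alpha)|_{Y_s})\in\HH^{2n-1}(S,M_s)$; we fix the sign of $\gamma_s$ accordingly. By Proposition \ref{relations},
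\begin{equation}\label{agree}
\mu\big(\theta(\alpha)|_{Y_s}\big)=E\Big(\sum\nolimits_{y\neq0}\alpha(\cdot+y)\,(-y)^{[k]}\Big)=\Eis^k_K(\phi)\bmod p^s .
\end{equation}

\medskip\noindent\textit{Step 2. The action on \eqref{triangle} extends to $\ZZ_p^\times$.}
The $L_p$-torsor $\varprojlim_sB_s\to B_0$ has connected geometric fibres over $S$, with no higher cohomology modulo $p$. Its \v Cech resolution of $\cL_s$ is therefore $\pi_{0*}$-acyclic. This identifies $\cR_s$, equivariantly, with the complex $C^\bullet(L_p,F_s)$ of continuous inhomogeneous cochains. The zero section lifts to the torsor, so $\cC_s$ is the shifted cone of
\[
C^\bullet(L_p,F_s)\to F_s\xrightarrow{\mu}M_s .
\]
An element $a\in Z$ acts on a cochain by multiplying all its arguments by $a$ and its values by $a^k$. This formula defines a continuous action of $\ZZ_p^\times$. Hence \eqref{triangle} comes from a system of complexes of sheaves of $R$-modules, where $R=\ZZ_p[[\ZZ_p^\times]]$.

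\medskip\noindent\textit{Step 3. Coinvariants.}
The element $[c]-1$ is not a zero divisor in $R$, and it generates the augmentation ideal. So for a complex $X$ of $R$-modules, $\overline X=X\otimes^{\mathbf L}_R\ZZ_p$ is the cone of $[c]-1$. By Lemma \ref{free}, $\gamma_s$ induces
\[
\overline\gamma_s\colon U=\cS_\Sigma\otimes^{\mathbf L}_{\ZZ_p[Z]}\ZZ_p\longrightarrow\cC_s[2n]\otimes^{\mathbf L}_{\ZZ_p[Z]}\ZZ_p\longrightarrow\overline\cC_s[2n].
\]
The kernels of $c^j-1$ on $\Lambda_s$ form a pro-zero system. Hence $\mathcal H^i(\overline\cR_s)$ is pro-zero for $i\ne2n$, and $\mathcal H^{2n}(\overline\cR_s)=\Lambda_s/w$. All cohomology groups over $S$ that occur are finite, so \eqref{triangle} yields an exact sequence
\[
0\to\varprojlim\HH^{2n-1}(S,\overline M_s)\to\varprojlim\HH^{2n}(S,\overline\cC_s)\to\HH^0(S,\ZZ/w).
\]
If $u\in U^K$ and $\int u\equiv0\pmod w$, then $(\overline\gamma_s(u))_s$ lies in the left-hand group. Since $\ZZ_p^\times$ acts trivially on $M_s$, the map $M_s\to\overline M_s$ has a canonical retraction. We apply it and restrict to $\Sh(K)$ to define $\widetilde\Eis{}^k_K(u)$.

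\medskip\noindent\textit{Step 4. Properties.}
By \eqref{agree}, this map agrees with $\Eis^k_K$ on invariant functions of integral zero. The schemes $B_s$ do not depend on the choice of $L$ at $\Sigma$, and the functor $\otimes^{\mathbf L}_R\ZZ_p$ does not depend on $c$. All the morphisms above commute with enlarging $\Sigma$ and with finite \'etale base change. With (M2), this shows that the map is well defined and commutes with pullbacks, traces and $\Gb(\Ab_f^p)$.

Finally, let $u\in(\cU^\circ_k)^K$. Adding a multiple of $c\star\xi_{0,1}-\xi_{0,1}$ to a representative, we may assume that it has integral zero. The sum of its $K$-translates is an invariant function representing a non-zero multiple of $u$. Hence $\widetilde\Eis{}^k_K(u)$ is rationally equal to $\Eis^k_{\QQ_p}(u)$.
\end{proof}

\section{Betti realization}

In this section we relate the Betti realizations of our classes to the corresponding classes in ranks one and two. We fix an isomorphism $\ZZ_p(1)\simeq\ZZ_p$ over $\CC$.

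\subsection{Torus bundles}
Let $\Delta\subset\SL_m(\ZZ)$ be a subgroup, with $m\ge1$. The proofs of Lemma \ref{tracezero} and Proposition \ref{relations} apply to the $\Delta$-equivariant cohomology of $\RR^m/\ZZ^m$, with $m$ in place of $2d$ and the Thom isomorphism in place of purity. So a $\Delta$-invariant admissible function $\Phi\colon\Ab_f^m\to\Lambda_r$ has a class
\[
E(\Phi)\in\HH^{m-1}(\Delta,\Lambda_r),
\]
which is unchanged when $\Phi$ is rescaled by $\QQ_{>0}$. The identity component of $\Sh(K)(\CC)$ is a classifying space for $\Delta=\Sp_{2n}(\QQ)\cap K$. If $K\subset\Gb(\widehat\ZZ)$, then by uniqueness $\Eis_K(\Phi)$ restricts there to $\pm E(\Phi)$.

Let $\lambda\colon\ZZ^m\to\ZZ^b$ be a surjection with $b\in\{1,2\}$ and $b<m$. Suppose that $\Delta$ preserves $\ker\lambda$ and acts on $\ZZ^b$ through $\SL_b(\ZZ)$.

\begin{proposition}\label{fubini}
Suppose that $\Phi$ vanishes on $\ker\lambda\otimes\Ab_f$. After replacing $\Delta$ by the preimage of a congruence subgroup of $\SL_b(\ZZ)$, there are finitely many invariant admissible functions $\Psi_i\colon\Ab_f^b\to\Lambda_r$ and classes $\rho_i\in\HH^{m-b}(\Delta,\Lambda_r)$ with the following properties.
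\begin{enumerate}[(a)]
\item $E(\Phi)=\sum_iE(\Psi_i)\cup\rho_i$.
\item Let $y\in\QQ^b$. Suppose that $H\subset\Delta$ acts trivially on $\ZZ^b$, and freely, properly and cocompactly on the real fibre $\lambda^{-1}(y)_\RR$. Then
\[
\sum\nolimits_i\Psi_i(y)\,\big\langle\rho_i,[H\backslash\lambda^{-1}(y)_\RR]\big\rangle=\pm\sum\nolimits_{x\in H\backslash\lambda^{-1}(y)_\QQ}\Phi(x).
\]
Here the fibres are oriented by a fixed orientation of $\ker\lambda$, and the sign is independent of $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
After rescaling, $\Phi$ is $\widehat\ZZ^m$-periodic and supported on $N^{-1}\widehat\ZZ^m$. Let $c$ be the prime-to-$p$ part of $N$; we may assume $c>1$. Put $T_s=\RR^m/p^s\ZZ^m$ and $T_s'=\RR^b/p^s\ZZ^b$. Let $D_s\supset D_s^*$ be the images in $T_s'$ of $N^{-1}\ZZ^b$ and of $N^{-1}\ZZ^b\setminus\ZZ^b$. By hypothesis, the cycle $\Phi$ on $T_s$ lies over $D_s^*$.

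\medskip\noindent\textit{Step 1.}
Pullback from $T_s$ to $T_{s+1}$ multiplies the $i$-th cohomology of the fibres of $\lambda$ by $p^i$. By the Leray spectral sequence, $\lambda^*$ becomes an isomorphism in the direct limit over $s$, above any $\Delta$-stable open subset of $T_0'$. So for large $s$ we have
\[
\theta(\Phi)=\lambda^*\theta'\quad\text{away from }\lambda^{-1}(D^*_s),\qquad\text{with }\theta'\in\HH^{m-1}_\Delta(T_s'\setminus D_s^*,\Lambda_r).
\]
In particular $E(\Phi)=e^*\theta'$. We have $[c]_*\lambda^*=c^{m-b}\lambda^*[c]_*$. After increasing $s$, the restriction of $\theta'$ to $T'_s\setminus D_s$ is therefore killed by $[c]_*$.

\medskip\noindent\textit{Step 2.}
Shrink $\Delta$ so that it fixes $D_s$ pointwise and has torsion-free image in $\SL_b(\ZZ)$. The residue of $\theta'$ is a function $D_s\to\HH^{m-b}(\Delta,\Lambda_r)$ which is killed by $[c]_*$ and vanishes at $0$. These conditions define the kernel of a surjection of free $\Lambda_r$-modules, so they commute with tensor products. Thus the residue is $\sum\Psi_i\otimes\rho_i$ with each $\Psi_i$ admissible.

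By Lemma \ref{tracezero}, $\theta'$ and $\sum\theta(\Psi_i)\cup\rho_i$ agree on $T_s'\setminus D_s$. Both extend across $0$, where their difference comes from cohomology supported at $0$. The pullback of this difference along $e$ is thus a multiple of the Euler class of $\RR^b$. That class vanishes, since the image of $\Delta$ in $\SL_b(\ZZ)$ is trivial for $b=1$ and free for $b=2$. This proves (a).

\medskip\noindent\textit{Step 3.}
Coboundaries commute with enlarging supports. So $\lambda^*(\res\,\theta')\in\HH^{m-b}_\Delta(\lambda^{-1}(D_s),\Lambda_r)$ is, up to sign, the Gysin class of the cycle $\Phi$. If $y$ maps into $D_s$, restrict to $H$ and pull back to $\lambda^{-1}(y)_\RR$. We find that $\sum\Psi_i(y)\rho_i$ is, up to that sign, Poincar\'e dual to the zero-cycle $\sum_x\Phi(x)[x]$ on the closed manifold $H\backslash\lambda^{-1}(y)_\RR$. This gives (b). For other $y$, both sides of (b) vanish.
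\end{proof}

\subsection{Heisenberg cycles}\label{heis}
For $u\in\langle e_1,e_{n+1}\rangle^\perp$ and a scalar $z$, the map
\[
x\longmapsto x+\lambda_1(x)\,u+\big(\psi(u,x)+z\lambda_1(x)\big)e_1
\]
is symplectic. These maps form a Heisenberg group $\Hb_1$ with Haar measure $du\,dz$. For $n\ge2$, let $\Hb_2\subset\Hb_1$ be the subgroup $\lambda_2(u)=0$.

Let $b\le\min(2,n)$ and $\lambda=(\lambda_1,\dots,\lambda_b)$. The group $\Hb_b$ preserves each fibre $\lambda^{-1}(y)$, and its orbit maps are affine in $(u,z)$ with determinant $y_1^{2n-b}$. It therefore acts simply transitively on the fibre if $y_1\ne0$.

Fix $N\ge3$ prime to $p$ and put $H_b=\Hb_b(\QQ)\cap K_N$. The fibres with $y_1>0$ all define the same fundamental class $[H_b]\in\HH_{2n-b}(H_b,\ZZ)$. For $n\ge2$, let $P$ be the group of rational points in $K_N$ of the unipotent radical of the stabilizer of $\langle e_1,e_2\rangle$. It contains $H_2$, and it is normalized by the subgroup $\SL_2(\ZZ)$ of the standard Levi factor.

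\begin{proposition}\label{reduction}
Let $\phi\in\cS^{K_N}$ have integral zero, and let $f\colon\ZZ_p^b\to\Lambda_r$ be locally constant. Put
\[
\Phi=\phi\otimes(f\circ\lambda)\,\ch(V_{\ZZ_p}),\qquad\Phi^\flat=\lambda_*\phi\otimes y_1^{2n-b}f(y)\,\ch(\ZZ_p^b),
\]
and suppose that $\Phi$ vanishes on $\ker\lambda\otimes\Ab_f$.
\begin{enumerate}[(a)]
\item If $b=1$, then $\langle E(\Phi),[H_1]\rangle$ is a unit multiple of $E(\Phi^\flat)\in\Lambda_r$.
\item If $b=2$ and $E(\Phi)$ vanishes on $P\rtimes\Delta'$ for some congruence subgroup $\Delta'\subset\SL_2(\ZZ)$, then $E(\Phi^\flat)$ vanishes on a congruence subgroup.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition \ref{fubini} to $\Delta=H_1$ or $\Delta=P\rtimes\Delta'$. The volume $\nu$ of $\Hb_b(\Ab_f)\cap K_N$ is a $p$-adic unit. Let $y\in\QQ^b$ with $y_1>0$, and let $x_0\in\lambda^{-1}(y)_\QQ$. Strong approximation and the product formula $|y_1|_f^{-1}=y_1$ give, for $\phi'=\phi\otimes\ch(V_{\ZZ_p})$,
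\[
\sum_{x\in H_b\backslash\lambda^{-1}(y)_\QQ}\phi'(x)=\nu^{-1}\int_{\Hb_b(\Ab_f)}\phi'(hx_0)\,dh=\nu^{-1}y_1^{2n-b}\,(\lambda_*\phi)(y)\,\ch(\ZZ_p^b)(y).
\]
Such $y$ are dense in $\Ab_f^b$. Multiplying by $f(y)$ and using Proposition \ref{fubini}(b), we obtain
\begin{equation}\label{flat}
\sum\nolimits_i\langle\rho_i,[H_b]\rangle\,\Psi_i=\pm\nu^{-1}\Phi^\flat .
\end{equation}
Together with Proposition \ref{fubini}(a), this proves (a).

For (b), note that $P$ is finitely generated, torsion-free and nilpotent. So $\HH^{2n-2}(P,\Lambda_r)$ is finite and is inflated from a finite quotient of $P$ \cite[I, \S2.6]{Serre}. As $P$ is unipotent, we may take this to be a congruence quotient. Hence a small enough congruence subgroup $\Delta'$ acts trivially on $\HH^{2n-2}(P,\Lambda_r)$.

In the Hochschild--Serre spectral sequence, $E_\infty^{1,2n-2}$ is then a subgroup of $\mathrm{Hom}(\Delta',\HH^{2n-2}(P,\Lambda_r))$. The class $\sum E(\Psi_i)\cup\rho_i$ lies in the first step of the filtration, and its image there is $\pm\sum E(\Psi_i)\otimes\rho_i|_P$. This image vanishes by hypothesis. Pair it with $[H_2]$ and use \eqref{flat}.
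\end{proof}

\subsection{Siegel units}
The next result is essentially due to Kubert and Lang, and Step 2 below is their leading coefficient argument \cite[Ch.\ 4]{KL}. We give a proof in the form that we need.

\begin{proposition}\label{KL}
Let $\Phi\colon\Ab_f^2\to\FF_p$ be admissible and even. If $E(\Phi)$ vanishes on a congruence subgroup of $\SL_2(\ZZ)$, then $\Phi$ vanishes in $\varinjlim_\Sigma U_{\Sigma,0}(\ZZ^2,\FF_p)$.
\end{proposition}

We use the following standard facts \cite[Ch.\ 2]{KL}. Let $\mathcal M$ be the group of modular units of all congruence levels, modulo constants. Put $q=e^{2\pi i\tau}$. For non-zero $x\in\RR^2/\ZZ^2$, represented with $0\le x_1<1$, put
\[
g_x=q^{(x_1^2-x_1+1/6)/2}\prod_{t\ge0}\big(1-q^{t+x_1}e^{2\pi ix_2}\big)\prod_{t\ge1}\big(1-q^{t-x_1}e^{-2\pi ix_2}\big),
\]
and let $g_0=1$. For rational $x$, these functions define elements of $\mathcal M$. They satisfy $g_x\circ\gamma=g_{x\gamma}$ for $\gamma\in\SL_2(\ZZ)$, and $g_x=\prod_{\ell y=x}g_y$ for each prime $\ell$. For fixed $\tau$, the function $G(x_1\tau+x_2)=\log|g_x(\tau)|$ on $\CC/(\ZZ\tau+\ZZ)$ is even and satisfies $[c]_*G=G$. It has a singularity $\log|z|$ at $0$ and constant Laplacian elsewhere. We write $g_f=\prod_xg_x^{f(x)}$.

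\begin{proof}
After rescaling, $\Phi$ is a function on $\QQ^2/\ZZ^2$ with $[c]_*\Phi=0$ for some $c>1$ prime to $p$.

\medskip\noindent\textit{Step 1. The unit $g_\Phi$ is trivial in $\mathcal M/\mathcal M^p$.}
Lift $\Phi$ to an integral divisor $\alpha$ on a universal elliptic curve of large level, with $\alpha(0)=0$ and $[c]_*\alpha=0$. Then $c\alpha$ has degree zero and sum zero. It is therefore the divisor of a function $h_0$ with $e^*h_0=1$. The norm of $h_0$ under $[c]$ has no divisor, so it is a unit $h_1$ on the base. The function $h=h_0^{c^2}/h_1$ has divisor $c^3\alpha$ and norm one. Its Kummer class is thus $\pm c^3\theta(\Phi)$.

On each fibre, $\log|h(z)|-c^3\sum_x\alpha(x)G(z-x)$ is harmonic and is killed by $[c]_*$, so it is zero. Hence $e^*h=g_\alpha^{c^3}$ in $\mathcal M$. By hypothesis, a $p$-th root of $e^*h$ is invariant under a congruence subgroup. This proves the claim.

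\medskip\noindent\textit{Step 2. The leading coefficient.}
Consider the even functions $f\colon\QQ^2/\ZZ^2\to\FF_p$ that are congruent to $\Phi$ modulo the relations $[x]-\sum_{\ell y=x}[y]$. Each has $f(0)=0$ and $g_f\in\mathcal M^p$. It suffices to show that $f=0$ occurs. If not, choose $f$ so that the largest order $N\ge2$ of a point in its support is as small as possible.

Lift $f$ to an even integral function with the same support. Up to a constant and a power of $q$,
\[
g_f=1-2\beta q^{1/N}+\cdots,\qquad\beta=\sum\nolimits_{t\in\ZZ/N}f(1/N,t/N)\,\zeta_N^t ,
\]
and this series has cyclotomic integers as coefficients. Its $p$-th root $1-(2\beta/p)q^{1/N}+\cdots$ comes from a modular unit of congruence level, so it has bounded denominators \cite[Theorem 3.52]{Shimura}. By Gauss's lemma the root has integral coefficients. Thus $p$ divides $\beta$.

Identify the set $X(N)$ of points of exact order $N$ with the primitive vectors in $(\ZZ/N)^2$. Applying the same argument to all $\SL_2(\ZZ)$-translates of $f$, we get
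\begin{equation}\label{lead}
\sum\nolimits_{t\in\ZZ/N}f(x+ty)\,\zeta_N^t=0\ \text{ in }\ZZ[\zeta_N]/p,\qquad\text{whenever }\det(x,y)=1 .
\end{equation}

\medskip\noindent\textit{Step 3. Lowering the order.}
We solve \eqref{lead} for functions on $X(N)$, first when $N=\ell^s$. We have $\sum a_t\zeta_N^t=0$ in $\ZZ[\zeta_N]/p$ exactly when $a_t$ is periodic modulo $\ell^{s-1}$. This holds also for $\ell=p$. So \eqref{lead} says that $f(x+\ell^{s-1}y)=f(x)$ whenever $\det(x,y)=1$. If $s\ge2$, these $y$ span $\FF_\ell^2$, and $f$ is constant on the fibres of $X(N)\to X(N/\ell)$. If $s=1$, then $f(x')=f(x)$ for all $x'$ independent of $x$, so $f$ is constant and the same conclusion holds.

For general $N$, the linear map in \eqref{lead} is the tensor product of the maps for the prime powers exactly dividing $N$. Its kernel is the sum of the kernels of the factors, each tensored with the remaining spaces. Hence $f|_{X(N)}=\sum_{\ell\mid N}f_\ell$, with $f_\ell$ constant on the fibres of $[\ell]\colon X(N)\to X(N/\ell)$. The relations replace $f_\ell$ by a function on $X(N/\ell)$. After averaging over $\pm1$, this contradicts the minimality of $N$.
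\end{proof}

\section{The integral lattice}

We combine the preceding sections to prove Theorem \ref{B} and Corollary \ref{C}.

\subsection{The integrality criterion}
Let $\Eis^k_B$ be the Betti realization of $\Eis^k_{\QQ_p}$. It takes values in the union of the rational cohomology groups over all $K$ prime to $p$. A class in this union is \emph{integral} if it comes from $\Gamma_k(\sH)$-cohomology at one of these levels.

\begin{lemma}
The map $\Eis^k_B$ factors through $\cU_k$.
\end{lemma}

\begin{proof}
We know that it is $\star$-invariant on $\cS_k$. So only the case $k=0$ and $\phi=\ell\star\xi_{0,1}-\xi_{0,1}$ remains, for a prime $\ell\ne p$. If $c>1$ is prime to $p\ell$, then $(c^{2n}-1)\Eis^0_B(\phi)$ is the sum $\sigma$ of the classes $t^*\theta(\alpha_c)$ over the non-zero $\ell$-torsion sections $t$.

Restrict the identity $[\ell]_*\theta(\alpha_c)=\theta(\alpha_c)$ to a punctured tubular neighbourhood of the zero section. Multiplication by $\ell$ is homotopic to the identity on the punctured normal bundle, so the pullback of $\sigma$ to this neighbourhood vanishes. The fibres have the homotopy type of $S^{2n-1}$. By the Gysin sequence, pullback is injective in degree $2n-1$, and so $\sigma=0$.
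\end{proof}

\begin{theorem}\label{criterion}
Let $k\ge0$ and $u\in\cU_k\otimes\QQ_p$. If $\Eis^k_B(u)$ is integral, then $u\in\cU_k^\circ$. In particular $\Eis^k_B$ is injective.
\end{theorem}

\begin{proof}
\textit{Step 1. If $u\in\cU_k$ and $\Eis_B^k(u)$ is integral, then $u\in\cU_k^\circ$.}
We may assume that $p-1$ divides $j$. Choose a representative $\phi$ of $u$, and $N\ge3$ prime to $p$ such that $K_N$ fixes $\phi$ and the class is integral at level $K_N$. Let $\phi_0$ be the prime-to-$p$ factor of $\ch(e_{n+1}/N+\Vh)$. The function $\phi-(\int\phi)\phi_0$ has integral zero, so $(\int\phi)\Eis^k_B(\phi_0)$ is integral at level $K_N$.

Define a $\ZZ_p$-valued period on integral cohomology as follows: restrict to $H_1$, apply the invariant linear form $x^{[k]}\mapsto\lambda_1(x)^k$, and pair with $[H_1]$. Choose a positive integer $c\equiv1\pmod N$ which generates $\ZZ_p^\times$ topologically, and put $\phi_1=c^{2n}\phi_0-\phi_0(c\,\cdot)$. Then
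\[
\Eis^k_B(\phi_1)=c^{-k}(c^j-1)\,\Eis^k_B(\phi_0).
\]
It therefore suffices to show that the period of $\Eis^k_{K_N}(\phi_1)$ is a unit.

Apply Proposition \ref{reduction}(a) with $r=1$ and $f(y)=y^k$. Let $\mathcal Y$ be the set of the $p-1$ elements of $(1/N+\ZZ)\cap(0,p)$ that are $p$-adic units. As a cycle on $\RR/p\ZZ$,
\[
\Phi^\flat=c^{2n-1}\sum_{y\in\mathcal Y}y^{-1}\alpha_y,\qquad\alpha_y=c\,[y]-\sum_{i=0}^{c-1}\,[y+ip/c].
\]
Put $\mathbf B(t)=t-\lfloor t\rfloor-\frac12$. The step function $z\mapsto c\,\mathbf B((y-z)/p)-\mathbf B(c(y-z)/p)$ has jumps $\alpha_y$ and trace zero under $[c]$, so it is $\pm\theta(\alpha_y)$. Its value at $0$ is $\lfloor cy/p\rfloor+(1-c)/2$. Since $\sum_{y\in\mathcal Y}y^{-1}\equiv0\pmod p$, we find
\[
E(\Phi^\flat)=\pm c^{2n-1}\sum\nolimits_{y\in\mathcal Y}y^{-1}\lfloor cy/p\rfloor .
\]
The map $y\mapsto cy-p\lfloor cy/p\rfloor$ permutes $\mathcal Y$. Taking the product over $\mathcal Y$ modulo $p^2$, as in Lerch's formula for Fermat quotients, shows that the last sum is congruent to $c(c^{p-1}-1)/p$. This is a unit by the choice of $c$.

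\medskip\noindent\textit{Step 2. If $u\in\cU_k^\circ$ and $p^{-1}\Eis_B^k(u)$ is integral, then $u\in p\,\cU_k$.}
Choose a representative $\phi\in\cS_\Sigma(V,\ZZ_p)$ of $u$ with $\int\phi=0$ and $(-1)\star\phi=\phi$. For a suitable $N$ prime to $p$, the Betti realization of $\Eis^k_{K_N}(\phi)$ is divisible by $p$ modulo torsion. Hence, for large $r$,
\begin{equation}\label{vanish}
p^{r-1}\Eis^k_{K_N}(\phi)=0\quad\text{in }\HH^{2n-1}\big(\Sh(K_N)(\CC),\Gamma_k(\sH)/p^r\big).
\end{equation}
Put $\lambda=(\lambda_1,\lambda_2)$ and $\Psi=\lambda_*\phi\otimes y_1^{j-2}\ch(\ZZ_p^2)$. We claim that $E(p^{r-1}\Psi\bmod p^r)$ vanishes on a congruence subgroup.

If $n=1$, this follows by applying $x^{[k]}\mapsto\lambda_1(x)^k$ to \eqref{vanish}, since this linear form is invariant modulo $p^r$ under a congruence subgroup. If $n\ge2$ and $k\ge1$, the same form is invariant modulo $p^r$ under $P\rtimes\Delta'$ for small $\Delta'$. The claim then follows from Proposition \ref{reduction}(b) with $f=p^{r-1}y_1^k$.

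Suppose that $n\ge2$ and $k=0$. Let $J\subset\Gb(\ZZ_p)$ be the stabilizer of $\langle e_1,e_2\rangle$ modulo $p$. It acts transitively on the Lagrangians of $V_{\FF_p}$ containing this plane. Their preimages in $V_{\ZZ_p}$ are $\Gb(\QQ_p)$-translates of $V_{\ZZ_p}$. Let $\eta$ be the sum of the characteristic functions of these preimages. By Theorem \ref{A}(i) and (ii), the class of $\phi\otimes\eta$ at level $K_N^pJ$ is obtained from that of $\phi\otimes\ch(V_{\ZZ_p})$ by conjugation, pullback and trace. So \eqref{vanish} holds for it as well.

The number of Lagrangians containing a given isotropic subspace is $1$ modulo $p$. Therefore $\ch(V_{\ZZ_p})-\eta$ is congruent modulo $p$ to the characteristic function of $\{x\in V_{\ZZ_p}:\lambda(x)\not\equiv0\bmod p\}$. The claim follows from Proposition \ref{reduction}(b) with $f=p^{r-1}\ch(\ZZ_p^2\setminus p\ZZ_p^2)$.

The map $p^{r-1}\colon\FF_p\to\Lambda_r$ is injective on $\HH^1$ with trivial coefficients. So $E(\Psi\bmod p)$ vanishes on a congruence subgroup. As $\Psi$ is even, Proposition \ref{KL} and Lemma \ref{free} show that it vanishes in $U_{\Sigma\cup\{p\},0}(\ZZ^2,\FF_p)$. The same argument applies to $g\phi$ for all $g\in\prod_{\ell\in\Sigma}\Sp_{2n}(\ZZ_\ell)$. Lemma \ref{detect} now gives $u\in p\,\cU_k$.

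\medskip\noindent\textit{Step 3.}
Let $u$ be as in the theorem, and let $t\ge0$ be minimal with $p^tu\in\cU_k$. By Step 1, $p^tu\in\cU_k^\circ$. If $t\ge1$, then Step 2 contradicts minimality. So $u\in\cU_k^\circ$. An element of the kernel is therefore infinitely divisible in the free module $\cU_k$, and hence is zero.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{B}]
Proposition \ref{descent} provides the maps and shows that $\Eis^k_{\QQ_p}$ carries $(\cU^\circ_k)^K$ into the stated intersection. It is injective by Theorem \ref{criterion}. Any class in the intersection is $\Eis^k_{\QQ_p}(u)$ for some $K$-invariant $u\in\cU_k\otimes\QQ_p$. Its Betti realization is integral, so $u\in\cU^\circ_k$ by the same theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
We have $\int\xi_{v,N}=N^{-2n}$. Necessity thus follows from Theorem \ref{criterion} and Lemma \ref{principal}. Conversely, suppose that $w$ divides $\sum m_v$, and let the integer $c$ generate $\ZZ_p^\times$ topologically. Adding a multiple of $c\star\xi_{e_1,N}-\xi_{e_1,N}$ to $\sum m_v\xi_{v,N}$ gives a function in $\cS_k^{K_N}$ with integral zero and the same rational class. That class is integral by Theorem \ref{A}.
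\end{proof}

\begin{remark}\label{limits}
Theorem \ref{B} cannot hold as stated for $k=0$. When $n=1$, the product of the Siegel units at the non-zero $\ell$-torsion points is $\ell$ up to a root of unity. So the \'etale classes over $\QQ$ do not factor through $\cU_0$, which is why Corollary \ref{C} is stated in Betti cohomology.

Theorem \ref{A} applies when $p=2$ and at levels divisible by $p$, but we have not determined the exact lattice in those cases. At such levels the volume $\nu$ in \S\ref{heis} need not be a $p$-adic unit, and the nilmanifold cycles then lose information modulo $p$.
\end{remark}

\end{document}
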